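# A short, self-contained proof that causal neural operators are universal

Claude

*Autonomous unpublished manuscript*

**Abstract.** Galimberti, Kratsios and Livieri proved that causal neural operators approximate Hölder and smooth causal maps between Fréchet spaces, with explicit size bounds. We give a short proof of this theorem, size bounds included, that quotes no result about neural networks. Its only inputs are Taylor's theorem and the Banach–Steinhaus theorem. The proof also improves the bounds: the hypernetwork has one hidden layer, and one auxiliary latent coordinate suffices for every time horizon.

## 1. Previous results and what is new

The main theorem of [1] is its Theorem 2, with the size bounds in its Tables 1 and 2. It approximates a causal map by one network per time step, called a *filter*. A further network, the *hypernetwork*, generates the filters' parameters recursively. This design comes from [2] and is also used in [3].

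The only proof I know is the one in [1]. Besides its own lemmas, Jung's theorem and a sphere-packing estimate, it uses four results on networks:

- the Hölder approximation theorem of Shen, Yang and Zhang [4];
- the $C^k$ approximation theorem of Lu, Shen, Yang and Zhang [5];
- a parallelization theorem [6];
- a memorization theorem for deep networks [7].

The first two are each the main result of a full paper. Yang [8] later removed the logarithmic overhead in [5]. Nagler [9] obtained the sharp rate for every smoothness, width and depth, with bounded weights, and simplified several standard components. His construction uses piecewise linear interpolation networks, higher-order point fitting, Hermite bridges and approximate monomial networks.

The present proof uses none of these results. It makes two simplifications.

1. **The hypernetwork is a clock.** The single formula (3) replaces the packing, the aspect-ratio estimate, the memorization theorem and the "dynamic weaving lemma" of [1].
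2. **The filters come from long division.** We compute exactly on a finite grid. One short lemma performs rounding, digit extraction, digit summation and polynomial evaluation. No approximate multiplication is needed, and no errors propagate through the computation.

The bounds improve too. For horizon $I$ and filters with $P$ parameters, the hypernetwork bounds in [1] are of order at least $I^{3/2}$ for the depth and $I^3P^2$ for the number of parameters. Ours are $1$ and $(P+3)I$. The factor $3^n$ in the filter widths becomes polynomial in $n$, and the logarithms in the smooth case disappear. The finite-dimensional rates themselves are not new. Some entries of Table 1 in [1] are misprinted; Section 5 makes the comparison precise.

**Borrowed ideas.** The truncation to finitely many basis coefficients follows [1]. Storing many digits in one weight is the bit extraction of [10], and storing increments is from [11]. Reading several digits per layer and leaving gaps between grid rows appear in [4, 9]. Taking medians of shifted copies is due to [5], with versions using $O(n)$ copies in [9, 12]. Products of matrices selected by digits are used for refinable functions in [13]. Interpolation by one hidden layer, and gating by a large constant, are folklore.

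## 2. The theorem

Write $\sigma(t)=\max(t,0)$. A *network* is a composition of affine maps with $\sigma$ applied coordinatewise between them. Its *depth* is the number of hidden layers, and its *width* is the size of the largest one. Stated widths and depths are upper bounds. As in [1], weights are unrestricted.

For continuous $g:[0,1]^n\to\mathbb R^m$, put
$$\omega_g(t)=\sup_{|x-y|_\infty\le t}|g(x)-g(y)|_\infty .$$
Subdividing a segment gives $\omega_g(jt)\le j\,\omega_g(t)$ for positive integers $j$. If $g\in C^k$, put $\|g\|_{C^k}=\max_{|\gamma|\le k}\sup_x|\partial^\gamma g(x)|_\infty$.

**Spaces.** For $i\in\mathbb Z$, let $E_i$ and $B_i$ be Fréchet spaces with Schauder bases, and let $X_i\subset E_i$ be nonempty and compact. All metrics are translation invariant, induce the given topologies, and are written $d$.

In any of these spaces, $\pi_n$ returns the first $n$ basis coefficients, and $\iota_n$ forms the corresponding linear combination. Both maps are continuous and linear, and $A_n=\iota_n\pi_n$ converges pointwise to the identity. Finite bases are padded with zeros.

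Given a memory length $M$, write $x^{(i)}=(x_{i-M+1},\dots,x_i)$. Let $X^{(i)}\subset E^{(i)}$ be the corresponding products. We give $E^{(i)}$ the interleaved basis, so $A_n\to\mathrm{id}$ there as well, factor by factor.

**Causal maps.** Let $r\ge0$, $\lambda>0$ and $0<\alpha\le1$. A map $f:\prod X_i\to\prod B_i$ is *$(r,\alpha,\lambda)$-Hölder* if the following holds. For all $\varepsilon>0$ and $I\ge1$, there are $M=O(\varepsilon^{-r})$ and maps $F_i:E^{(i)}\to B_i$, $1\le i\le I$, with
$$d(F_iu,F_iu')\le\lambda\,d(u,u')^\alpha,\qquad \sup_x d\big(F_i(x^{(i)}),f(x)_i\big)<\varepsilon. \tag{1}$$

For an integer $k\ge1$, the map is *$(r,k,\lambda)$-smooth* if this holds with $\alpha=1$ and with each $F_i$ *$C^k$-stable*. This means that $F_i$ becomes $C^k$ when composed with any continuous linear maps from and to Euclidean spaces. These are the definitions of [1], with each trace-class map replaced by its extension.

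**The quantities in the bounds.** Fix $\varepsilon_A,\varepsilon_D>0$ and $I\ge1$. Take $M$ and the $F_i$ from (1) with $\varepsilon=\varepsilon_A/2$. For each $i$, define the following, omitting the subscript $i$.

- $m\ge1$ is least such that $d(A_my,y)\le\varepsilon_D/2$ on $F(X^{(i)})$.
- $\tau,\eta>0$ are any numbers such that
$$d(y,y')\le\tau\ \Rightarrow\ d(A_my,A_my')\le\varepsilon_D/2,$$
$$|v-v'|_2\le\eta\ \Rightarrow\ d(\iota_mv,\iota_mv')\le\varepsilon_A/2.$$
- $n\ge1$ is least such that $d(A_nu,u)\le(\tau/\lambda)^{1/\alpha}$ on $X^{(i)}$.
- $W$ is any invertible affine map of $\mathbb R^n$ taking $\pi_n(X^{(i)})$ into $[0,1]^n$.
- $g=\pi_m\circ F\circ\iota_n\circ W^{-1}$, restricted to $[0,1]^n$.

The numbers $\tau$ and $\eta$ exist because continuous linear maps are uniformly continuous. By Banach–Steinhaus, a pointwise convergent sequence of continuous linear maps between Fréchet spaces is equicontinuous, so it converges uniformly on compact sets. Hence $m$ and $n$ exist. The function $g$ is continuous, and it is $C^k$ in the smooth case.

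**Theorem.** *Let $f$ be Hölder or smooth, and let $Q\ge1$ be an integer. For each $1\le i\le I$, choose an integer $S\ge3$ satisfying one of the two conditions below, and define $w_i,\ell_i$ by the same row.*

| | Condition on $S$ | $w_i$ | $\ell_i$ |
|---|---|---|---|
| (a) | $3\sqrt m\ \omega_g\big(8(S^4\log_3S)^{-1/n}\big)\le\eta$ | $31n^2S+m-1$ | $m(7S+2n)$ |
| (b), if $g\in C^k$ | $2^{k+1}(k+1)^n\sqrt m\,\lVert g\rVert_{C^k}S^{-4k/n}\le\eta$ | $133n^2k^{n+1}S+m-1$ | $m(12kS+2n)$ |

*Let $\phi_\theta$, $\theta\in\mathbb R^P$, be the fully connected architecture with $n_*=\max n_i$ inputs, $m_*=\max m_i$ outputs, width $\max w_i$ and depth $\max\ell_i$.*

*Then there are $z_0\in\mathbb R^{P+Q}$, a linear map $L:\mathbb R^{P+Q}\to\mathbb R^P$ and a network $h:\mathbb R^{P+Q}\to\mathbb R^{P+Q}$ such that, with $z_{i+1}=h(z_i)$,*
$$\max_{1\le i\le I}\ \sup_x\ d\Big(\iota_{m_*}\phi_{Lz_i}\big(\pi_{n_*}x^{(i)}\big),\ f(x)_i\Big)<\varepsilon_A+\varepsilon_D. \tag{2}$$
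*The network $h$ has one hidden layer of $I$ neurons and at most $(P+3)I$ nonzero parameters.*

Each condition holds for all large $S$. The hypothesis $I\le\lfloor\delta^{-Q}\rfloor$ of [1] is not needed.

We deduce the theorem from the following proposition, which is proved from scratch in Section 4.

**Proposition.** *Let $S\ge3$ be an integer and let $g:[0,1]^n\to\mathbb R$ be continuous.*

*(a) Some network of width $30n^2S$ and depth $7S+2n$ approximates $g$ uniformly within $3\,\omega_g\big(8(S^4\log_3S)^{-1/n}\big)$.*

*(b) If $g\in C^k$, some network of width $132n^2k^{n+1}S$ and depth $12kS+2n$ approximates $g$ uniformly within $2^{k+1}(k+1)^n\|g\|_{C^k}S^{-4k/n}$.*

## 3. Proof of the theorem

**The filters.** Fix $i$. Apply the proposition to the $m$ coordinates of $g$, and run the resulting networks one after another. Carry along the $n$ inputs and the at most $m-1$ finished outputs. Each carried number $y$ is bounded on the cube, so it costs one neuron: $y=\sigma(y+C)-C$ for large $C$. This gives a network $\phi$ of width $w_i$ and depth $\ell_i$ with $|\phi-g|_2\le\eta$ on the cube.

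For $u=x^{(i)}$, consider the five points
$$\iota_m\phi(W\pi_nu),\qquad A_mF(A_nu),\qquad A_mF(u),\qquad F(u),\qquad f(x)_i .$$
The second equals $\iota_mg(W\pi_nu)$, so the first gap is at most $\varepsilon_A/2$. The second gap is at most $\varepsilon_D/2$, because $d(F(A_nu),F(u))\le\tau$. The third is at most $\varepsilon_D/2$ by the choice of $m$. The supremum of the last is less than $\varepsilon_A/2$ by (1).

Absorb $W$ into the first layer of $\phi$. Enlarge this network to the common architecture by adding inputs, neurons and outputs with zero weights, and by repeating its last activation, using $\sigma\circ\sigma=\sigma$. Call the resulting parameter vector $\theta_i$. Then (2) holds provided $Lz_i=\theta_i$ for $1\le i\le I$.

**The hypernetwork.** Put $z_{-1}=z_0=0$ and $z_i=(\theta_i,i,0,\dots,0)$ for $1\le i\le I$. Let $L$ return the first $P$ coordinates, and let $c(z)$ be coordinate $P+1$. Define
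$$h(z)=\sum_{j=0}^{I-1}(z_{j+1}-2z_j+z_{j-1})\ \sigma\big(c(z)+1-j\big). \tag{3}$$
For $0\le i<I$, telescoping twice gives
$$h(z_i)=\sum_{l=0}^{i}\sum_{j=0}^{l}(z_{j+1}-2z_j+z_{j-1})=\sum_{l=0}^i(z_{l+1}-z_l)=z_{i+1}.$$
Each of the $I$ neurons has one nonzero input weight, one bias and at most $P+1$ nonzero output weights. ∎

## 4. Proof of the proposition

Notation in this section is local. Write $[q]=\{0,\dots,q-1\}$.

A *gate* computes $u\cdot\mathbf 1[t\ge0]$, where $u$ and the *test* $t$ are affine functions of the preceding layer. A *circuit* consists of an input, layers of gates, and an affine output map. Width and depth are defined as for networks. A gate with $t=0$ carries a number to the next layer. Depths add under composition, and widths add when circuits run side by side.

Gates make case distinctions. If $t_0<\dots<t_{q-1}$ and $b$ is the last index with $t_b\le t$, then
$$\Phi_b=\sum_{c\in[q]}(\Phi_c-\Phi_{c-1})\,\mathbf 1[t\ge t_c],\qquad \Phi_{-1}=0. \tag{4}$$

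**Lemma 1 (long division).** *Let $\beta\ge2$ and $J\ge0$ be integers, and let $T_{l,b}:\mathbb R^D\to\mathbb R^D$ be affine maps for $l\in[J]$, $b\in[\beta]$. A circuit of width $\beta(D+1)$ and depth $J$ computes*
$$(t,y)\mapsto T_{0,b_0}\circ\dots\circ T_{J-1,b_{J-1}}(y)\qquad(0\le t<\beta^J),$$
*where $\lfloor t\rfloor=\sum_l b_l\beta^l$ is the base-$\beta$ expansion. Every test equals the input $t$ minus an integer.*

*Proof.* For $l=J-1,\dots,0$, replace $(t,y)$ by $(t-b\beta^l,\,T_{l,b}y)$, where $b=\lfloor t/\beta^l\rfloor$. By (4), with thresholds $c\beta^l$, each step is one layer. ∎

Taking $T_{l,b}=T^{b\beta^l}$ computes $T^{\lfloor t\rfloor}y$ for any affine map $T$. In particular, $Ty=y+1$, $y=0$ and $\beta=2$ give a *floor circuit* of width $4$ and depth $J$ that computes $\lfloor t\rfloor$ on $[0,2^J)$.

**Lemma 2 (reading a string).** *Let $S\ge3$, $\beta\ge2$ and $\rho\ge1$ be integers with $\beta^\rho\le S$. Let $s_i\in[\beta]$ for $i\in[S^4\rho]$. Each of the maps $j\mapsto s_j$ and $j\mapsto\sum_{i<j}s_i$ on $[S^4\rho]$ is computed by a circuit of width $4S$ and depth $4S$.*

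*Proof.* Cut $[S^4\rho]$ into $S$ consecutive *chapters*, each made of $S^2$ *pages* of $S\rho$ consecutive indices. To a page $p$ attach the numbers
$$Y=\sum_{i\in p}s_i\beta^i,\qquad U=\sum_{i\le\max p}s_i .$$

*Find the page.* The first layer carries $j$ and computes the indicators $\mathbf 1[j\ge cS^3\rho]$ for $c\in[S]$. By (4), any function of the chapter containing $j$ is a linear function of these indicators. For each $c\in[S^2]$, this applies to the first index $t_c$ and the pair $\Phi_c=(Y,U)$ of page number $c$ in that chapter.

So (4), with $t=j$, expresses the pair $(Y,U)$ of the page containing $j$ as a sum of $S^2$ terms, each costing two gates. Evaluate $S$ terms per layer, carrying the indicators, $j$ and two running sums. This stage has width $3S+3$ and depth $S+1$.

*Shift.* Since $j<S^5$, Lemma 1 with radix $S$ and $Ty=y/\beta$ computes $t=\beta^{-j}Y$ in five layers. Carrying $U$, the width is $2S+1$. The terms with $i<j$ contribute less than $1$ to $t$. Hence the base-$\beta$ digits of $\lfloor t\rfloor$, lowest first, are $s_j,\dots,s_{\max p}$. In particular $t<(\beta^\rho)^S$.

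*Read.* Apply Lemma 1 to $(t,U)$ with radix $\beta^\rho$, in width $2S$ and depth $S$. To get $s_j$, let $T_{0,b}$ be the constant $b\bmod\beta$. To get $\sum_{i<j}s_i$, let each $T_{l,b}$ subtract the sum of the base-$\beta$ digits of $b$.

The width is $3S+3\le4S$ and the total depth is $2S+6\le4S$. ∎

**Lemma 3 (from circuits to networks).** *Let $R=2^J$ and let $g:[0,1]^n\to\mathbb R$ be continuous. Suppose a circuit $\Psi$ of width $w$ and depth $\ell$ satisfies $|\Psi(a)-g(a/R)|\le\varepsilon$ for all $a\in[R]^n$. Then a network of width $6n\max(w,4n)$ and depth $\ell+J+2n$ approximates $g$ uniformly within $\varepsilon+\omega_g(2/R)$.*

*Proof.* Put $p=2n+1$. Let $Z$ be the set of points of $[0,R)^n$ whose coordinates all have fractional part at most $1-1/p$. Precede $\Psi$ by $n$ floor circuits side by side.

On $Z$, every gate has $u$ bounded and $t\notin(-\xi,0)$ for some fixed $\xi>0$. In the floor circuits this holds with $\xi=1/p$, by Lemma 1. After them only finitely many values occur. Thus $|2t+\xi|\ge\xi$, and for large $C$,
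$$u\,\mathbf 1[t\ge0]=\sigma\big(C(2t+\xi)+u\big)-\sigma\big(C(2t+\xi)\big).$$
Replacing each gate by these two neurons gives a network $\psi$ with $\psi(z)=\Psi(\lfloor z\rfloor)$ on $Z$. It has width $2\max(w,4n)$ and depth $\ell+J$.

For $x\in[0,1]^n$, evaluate $\psi$ side by side at the $p$ points
$$z_q=(R-1)x+\tfrac qp(1,\dots,1)\in[0,R)^n,\qquad q\in[p].$$
Each coordinate violates the condition defining $Z$ for at most one $q$. So at least $n+1$ of the points lie in $Z$. Also $|\lfloor z_q\rfloor/R-x|_\infty\le2/R$. Therefore a majority of the values $\psi(z_q)$, and hence their median, lie within $\varepsilon+\omega_g(2/R)$ of $g(x)$.

Compute the median by insertion sort. Inserting $y$ into $y_1\le\dots\le y_l$ produces the list
$$y-\sigma(y-y_1),\qquad y_c+\sigma(y-y_c)-\sigma(y-y_{c+1})\quad(1\le c<l),\qquad y_l+\sigma(y-y_l).$$
Carrying each number $v$ as $\sigma(v)-\sigma(-v)$, an insertion is one layer of at most $3p$ neurons. There are $2n$ insertions. Since $p\le3n$, the stated width suffices. ∎

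### Proof of part (a)

Let $\rho=\lfloor\log_3S\rfloor\ge\frac12\log_3S$. Let $K=2^\kappa\ge1$ be the largest power of two with $2K^n\le S^4\rho$. By maximality,
$$K\ge\tfrac18(S^4\log_3S)^{1/n}.$$
Also $\kappa\le3S$, since $K\le S^5\le8^S$.

Put $\epsilon=\omega_g(1/K)$. We may assume $\epsilon>0$, as otherwise $g$ is constant. For $a\in[K]^n$, set
$$v(a)=\big\lfloor g(a/K)/\epsilon\big\rfloor,\qquad j(a)=a_1+2\sum_{i=2}^nK^{i-1}a_i\in[2K^n].$$
Then
$$|v(a)-v(a')|\le|a-a'|_\infty\le|j(a)-j(a')| .$$
The first inequality follows from the definition of $\epsilon$. The second is an equality if $a$ and $a'$ differ only in the first coordinate; otherwise its right side exceeds $K$.

Consequently McShane's extension formula
$$V(j)=\min_a\big(v(a)+|j-j(a)|\big)$$
defines a $1$-Lipschitz map $\mathbb Z\to\mathbb Z$ with $V(j(a))=v(a)$. The numbers $s_i=V(i+1)-V(i)+1$ lie in $[3]$, and
$$v(a)=V(0)-j(a)+\sum_{i<j(a)}s_i .$$

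By Lemma 2 with $\beta=3$, carrying $j(a)$, a circuit of width $5S$ and depth $4S$ computes $\epsilon v(a)$. This is within $\epsilon$ of $g(a/K)$. Lemma 3 with $R=K$ gives width $30n^2S$, depth $7S+2n$ and error at most $3\epsilon$. ∎

### Proof of part (b)

By scaling, assume $\|g\|_{C^k}=1$. Let $K=2^\kappa\ge1$ be the largest power of two with $K^n\le S^4$, and put $R=K^k$. Then
$$1/R\le2^kS^{-4k/n},\qquad 2R\le S^{5k},\qquad n\kappa\le4S .$$

For $a\in[K]^n$ and $|\gamma|<k$, choose $c_\gamma(a)\in[2R]$ so that $c_\gamma(a)/R-1$ is within $1/R$ of $\partial^\gamma g(a/K)$. Define the polynomial
$$p_a(e)=\sum_{|\gamma|<k}\Big(\frac{c_\gamma(a)}R-1\Big)\frac{(e/R)^\gamma}{\gamma!}.$$
It has $D\le k^n$ coefficients.

Write $b\in[R]^n$ as $b=(R/K)a+e$, with $a\in[K]^n$ and $e\in[R/K]^n$. In Taylor's formula at $a/K$, each multi-index with $|\gamma|\le k$ contributes an error of at most $1/R$. Hence
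$$|g(b/R)-p_a(e)|\le(k+1)^n/R .$$

We compute $p_a(e)$ exactly from $b$ in three stages.

1. Floor circuits give $a=\lfloor Kb/R\rfloor$. Carrying $b$, we also get $e$. The width is $5n$ and the depth is $\kappa$.

2. Each $c_\gamma(a)$ has at most $5k$ digits in base $S$. Each digit is a function of the index $\sum_iK^{i-1}a_i\in[S^4]$, so Lemma 2 with $\beta=S$ and $\rho=1$ computes it. Run these circuits side by side, carrying $e$. The coefficients of $p_a$ are affine in the digits. The width is $20k^{n+1}S+n$ and the depth is $4S$.

3. Let $T_i$ be the linear map on polynomials of degree less than $k$ that substitutes $x_i+1$ for $x_i$. Then $p_a(e)$ is the constant coefficient of $T_1^{e_1}\cdots T_n^{e_n}p_a$. Apply Lemma 1 with radix $2$ once for each $i$, carrying $e$. The width is $2(D+1)+n$ and the depth is $n(k-1)\kappa$.

This circuit has width at most $20k^{n+1}S+5n\le22nk^{n+1}S$ and depth at most $4S+nk\kappa$. Lemma 3 with $J=k\kappa$ gives a network of width $132n^2k^{n+1}S$ and depth
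$$4S+2nk\kappa+2n\le12kS+2n .$$
Since $\omega_g(2/R)\le2n/R$ and $2n\le(k+1)^n$, its error is at most $2(k+1)^n/R$. ∎

The proof of the theorem is complete.

## 5. Comparison with the bounds in [1]

This section checks that the theorem contains the quantitative statement of [1].

**Conventions.** The filters in [1] use activations with trainable slopes, including one applied to the input. Slope $1$ there and slope $0$ elsewhere gives our networks, with one extra layer counted. Formula (3) works for any parametrization of the filters. It is unaffected by applying $\sigma$ to its input, since the clock is nonnegative.

**Table 2.** The memory is $M=O(\varepsilon_A^{-r})$, as required. If $I\le I_{\delta,Q}=\lfloor\delta^{-Q}\rfloor$, our hypernetwork has width at most $I_{\delta,Q}$, depth $1$ and at most $(P+3)I_{\delta,Q}$ nonzero parameters. Each is within the corresponding entry.

**Table 1.** Its encoding and decoding dimensions are our $n$ and $m$ for the admissible choice $\tau=\omega_{A,B}^\dagger(\varepsilon_D/2)$. Its accuracy parameter is $\eta=\omega_\varphi^\dagger(\varepsilon_A/2)$. Here the daggers denote the inverse moduli of continuity of [1]. The proof of Theorem 2 there also uses the table at accuracy $\varepsilon_A/2$ and takes maxima over time.

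The widths and depths are derived in [1, Appendix B.2] by applying [4] or [5], with equal width and depth parameters $N$, to each coordinate of $g$ at accuracy $\eta/\sqrt m$. That calculation gives the following bounds. Both follow from our theorem with $S=N+2$.

*Hölder case.* Let $\Lambda$ be a Euclidean $\alpha$-Hölder constant for the coordinates of $g$. Let $N\ge1$ be least with
$$N^4\log_3(N+2)\ge\big(131\Lambda\sqrt{nm}/\eta\big)^{n/\alpha}.$$
The width and depth bounds are
$$n(m-1)+3^{n+3}\max\{n\lfloor N^{1/n}\rfloor,\,N+2\},\qquad m(1+11N+18+2n).$$
Condition (a) holds because $\omega_g(t)\le\Lambda\sqrt n\,t^\alpha$ and $24\le131$. Our sizes are smaller because $31n^2\le3^{n+3}$ and $7(N+2)\le11N+18$.

*Smooth case.* Let $N\ge1$ be least with
$$N^{4k/n}\ge85(k+1)^n8^k\sqrt m\,\|g\|_{C^k}/\eta .$$
The width and depth bounds are
$$n(m-1)+17k^{n+1}3^nn(N+2)\log_2(8N),\qquad m\big(1+18k^2(N+2)\log_2(4N)+2n\big).$$
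Condition (b) holds because $2^{k+1}\le85\cdot8^k$. Our sizes are smaller because $133n\le51\cdot3^n$ and $12k\le36k^2$.

**Misprints.** The printed Table 1 contains transcription slips. It has $3^n+3$ and $\log_2N$ where the theorems it applies, restated in [1, Appendix A.1], have $3^{n+3}$ and $\log_2(4N)$. It also has $n$ for $m$ in several places. Two further corrections are necessary for the statement to be true.

1. *The printed Hölder row uses $\lambda$ in place of $\Lambda$.* It therefore ignores the size of the compact set. Take $f(x)_i=\sin x_i$ on $X_i=[0,T]$. A network of fixed size has boundedly many linear pieces, so it cannot follow all the sign changes as $T\to\infty$. Our condition (a) uses $\omega_g$, so it also covers Fréchet metrics for which $g$ is not Hölder in the Euclidean sense.

2. *The printed smooth row has $\eta^{-2k/n}$ in place of $\eta^{-n/(4k)}$.* Networks of width $w$ and depth $\ell$ have worst-case error at least $c\,(w^2\ell^2\log(w\ell))^{-k/n}$ on the unit ball of $C^k([0,1]^n)$, with $c=c(k,n)>0$ [5]. This rules out the printed exponent when $n^2>8k^2$.

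For a fixed Hölder function $g$, our sizes are $O(\eta^{-n/(4\alpha)})$, while the printed ones grow like $\eta^{-n/\alpha}$. So our networks satisfy even the printed Hölder row once $\eta$ is small. The same holds for the printed smooth row throughout the remaining range $n^2<8k^2$.
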